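# A short Lagrangian proof of the optimal gradient estimates for the Vlasov–Poisson system with small data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hwang, Rendall and Velázquez proved that, for small solutions of the Vlasov–Poisson system in dimension $N\ge3$, the derivatives of order $k$ of the density decay like $t^{-N-k}$. We give a short proof of their theorem, including the top-order Hölder bound and the construction of the solution, under a weaker hypothesis on the data. The rescaled density is the push-forward of the datum by the rescaled position map, and this map stays close to a linear one in a single unweighted Hölder norm. All the decay rates then follow from one time-independent estimate by scaling.

## 1. The theorem

Fix integers $N\ge3$ and $k\ge0$, an exponent $0<\alpha<1$, and a sign $\gamma=\pm1$. The Vlasov–Poisson system for $f(t,x,v)$, with $t\ge 0$ and $x,v\in\mathbb R^N$, is

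$$
\partial_tf+v\cdot\nabla_xf+\gamma\nabla_x\phi\cdot\nabla_vf=0,\qquad \phi=\Gamma*\rho,\qquad \rho=\int f\,dv,\qquad f(0)=f_0. \tag{1}
$$

Here $\Gamma(x)=-c_N|x|^{2-N}$ is the fundamental solution of the Laplacian, so $\Delta\phi=\rho$. No sign condition is imposed on $f_0$.

By a *solution* we mean a continuous $f$ that is constant along the characteristics $\ddot X=\gamma\nabla\phi(t,X)$, with $\nabla\phi$ and $\nabla^2\phi$ bounded and continuous. Such an $f$ solves (1) in distributions. It is a classical solution when $f_0\in C^1$, as in Theorem A with $k\ge1$. We identify $\rho(t)$ with its continuous representative, and write $[u]_\alpha=\sup_{a\ne b}|u(a)-u(b)|/|a-b|^\alpha$.

**Theorem A** (Hwang–Rendall–Velázquez [HRV, Theorem 1]). *Let $K>N$ and $\omega(x)=(1+|x|)^{-K}$. Suppose that the derivatives of $f_0$ in $(x,v)$ satisfy*

$$
\begin{aligned}
|\partial^\beta f_0(x,v)|&\le\varepsilon_0\,\omega(x)\omega(v), &&|\beta|\le k,\\
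|\partial^\beta f_0(x,v)-\partial^\beta f_0(x',v)|&\le\varepsilon_0\,\omega(v)\,|x-x'|^\alpha, &&|\beta|=k,\\
|\partial^\beta f_0(x,v)-\partial^\beta f_0(x,v')|&\le\varepsilon_0\,\omega(x)\omega(v)\,|v-v'|^\alpha, &&|\beta|=k,\ \ |v-v'|\le1 .
\end{aligned} \tag{2}
$$

*If $\varepsilon_0$ is small enough, then (1) has a global solution such that, for all $t\ge0$,*

$$
\|\rho(t)\|_{L^1}+\sum_{\ell=0}^k(1+t)^{N+\ell}\|\nabla^\ell\rho(t)\|_{L^\infty}+(1+t)^{N+k+\alpha}[\nabla^k\rho(t)]_\alpha\le C\varepsilon_0 . \tag{3}
$$

We use the following form of the $C^{m,\alpha}$ norm on any Euclidean space:

$$
\|u\|_0=\sup|u|+[u]_\alpha,\qquad \|u\|_m=\|u\|_{m-1}+\|Du\|_{m-1}\quad(m\ge1).
$$

The norm of a vector or matrix is the sum of the norms of its entries. We prove the following statement.

**Theorem B.** *There are $\varepsilon_*,C>0$, depending only on $N,k,\alpha$, with the following property. Let $f_0$ be continuous, with*

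$$
\varepsilon:=\|f_0\|_{L^1}+\int\|f_0(x,\cdot)\|_k\,dx+\int\|f_0(\cdot,v)\|_k\,dv\ \le\ \varepsilon_* . \tag{4}
$$

*Then (1) has a global solution whose rescaled density $\bar\rho(t,y)=(1+t)^N\rho(t,(1+t)y)$ satisfies*

$$
\|\bar\rho(t)\|_{L^1}+\|\bar\rho(t)\|_k\le C\varepsilon\qquad\text{for all }t\ge0. \tag{5}
$$

**Theorem B implies Theorem A.** Hölder quotients over distances greater than $1$ are controlled by sup norms. Hence (2) gives

$$
\|f_0(x,\cdot)\|_k\le C\varepsilon_0\,\omega(x),\qquad \|f_0(\cdot,v)\|_k\le C\varepsilon_0\,\omega(v).
$$

Since $K>N$, it follows that $\varepsilon\le C\varepsilon_0$. By scaling, the left side of (3) equals

$$
\|\bar\rho(t)\|_{L^1}+\sum_{\ell\le k}\|\nabla^\ell\bar\rho(t)\|_{L^\infty}+[\nabla^k\bar\rho(t)]_\alpha,
$$

which is controlled by (5). ∎

## 2. Earlier proofs, and what is new

**Earlier proofs.** Bardos and Degond [BD] proved small-data global existence and the rate $\|\rho(t)\|_{L^\infty}\lesssim t^{-3}$ for $N=3$.

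The proof of Theorem A in [HRV] solves a two-point boundary value problem for the characteristics. It establishes three families of estimates for the derivatives of the solution of that problem: uniform in the intermediate time, integrated in that time, and at the final time. Each is proved in both sup and Hölder norms, with a power of $t$ that depends on the order. A separate short-time estimate, a local existence theorem and a continuation argument complete the proof. The two-point method is still in use; see [Ng] for a recent local Hölder estimate of the density.

The later approaches are as follows.

- Smulevici [S] obtained the sharp rates, together with spatial decay, by the vector field method. For $N=3$ he uses vector fields modified by the solution and at least 14 derivatives of the data. Duan [D] simplified this proof, and Wang [W] gave a Fourier-based proof for $N=3$. These arguments require more derivatives of $f_0$ than they control pointwise on $\rho$.
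- Ionescu, Pausader, Wang and Widmayer [IPWW] and Flynn, Ouyang, Pausader and Widmayer [FOPW] gave short proofs of global existence and modified scattering for $N=3$. They work at a fixed low regularity and do not prove (3) for general $k$.
- Bigorgne and Velozo Ruiz [BV] treat all orders for $N=3$, with weaker control at top order. Bigorgne [B] removes the top-order growth in weighted $L^p$ Sobolev spaces, $3/2<p<\infty$, using coordinates that depend on the solution.

To my knowledge, the original proof is the only earlier one that gives Theorem A under hypothesis (2).

**What is new.** The contribution is the proof in Sections 3–5, which has the following features.

1. All orders of derivatives, all dimensions $N\ge3$, and both short and long times are covered by one estimate in which time does not appear (Lemma 2).
2. The only time integral to be estimated reduces to $\int_0^\infty(1+s)^{-2}ds=1$.
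3. There is no boundary value problem, and no estimate on a differentiated characteristic equation or a commuted Vlasov equation. No local existence theorem or continuation argument is needed.
4. The only PDE estimate quoted is the interior Schauder estimate for the Laplacian, which [HRV] also uses.

In addition, hypothesis (4) requires neither pointwise weights nor mixed $x,v$ derivatives.

The simplification comes from the fact that $\rho(t)$ is determined by $f_0$ and the forward position map $X(t,x,v)$ alone. We therefore never need to estimate the inverse of the phase-space flow, or the derivatives of the final velocity. For $N=3$ the deviation $X-x-tv$ grows like $\log t$, which is what forces the modified vector fields and coordinates above. Our argument only needs this deviation to be small compared with $1+t$.

**Borrowed ideas.** Obtaining dispersion from a change of variables goes back to [BD]. The self-similar scaling, and the use of the initial and final positions as independent variables, come from [HRV]. Formula (9) below is a form of their density formula, with the Jacobian computed from the forward map. Mixed norms in both orders, as in (4), appear in [HP]. Slicing the datum is in the spirit of the multiphase description of Vlasov equations; see [BEH]. Taking the particle map as the unknown in a Hölder space is classical in fluid mechanics [MB, Chapter 4]. The existence step is the Euler–Peano polygon method.

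## 3. Hölder norms

From now on, $C$ depends only on $N,k,\alpha$. We use three standard facts.

**(P) Products.** We have $\|uw\|_m\le\|u\|_m\|w\|_m$, also for matrix products. This is immediate for $m=0$ and follows by induction from the Leibniz rule.

**(AA) Arzelà–Ascoli.** A sequence with $\|u_n\|_m\le M$ has a subsequence converging in $C^m_{\rm loc}$, and the limit satisfies $\|u\|_m\le M$.

**(S) Schauder estimate.** If $u$ is bounded and continuous, and $\Delta u=g$ in distributions on $\mathbb R^N$, then

$$
\|u\|_{k+2}\le C\big(\sup|u|+\|g\|_k\big).
$$

For $k=0$ this is the interior estimate [GT, Theorem 4.6], applied on every unit ball to mollifications of $u$. Applying it successively to the derivatives of $u$ gives the general case.

The next lemma handles composition with a map and with an inverse map at the same time.

**Lemma 1.** *Let $\Theta:\mathbb R^p\to\mathbb R^q$ be $C^1$. Suppose that either $D\Theta=A$ or $D\Theta=A\circ\Theta$, where $\|A\|_k\le M$. Then*

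$$
\|u\circ\Theta\|_m\le C_M\|u\|_m\qquad\text{for }0\le m\le k+1,
$$

*where $C_M$ depends only on $M,k,\alpha$.*

*Proof.* The map $\Theta$ is $M$-Lipschitz, which gives the case $m=0$. Let $1\le m\le k+1$. The derivative $D(u\circ\Theta)$ equals $(Du\circ\Theta)A$ in the first case and $(Du\,A)\circ\Theta$ in the second. In both cases, (P) and the statement for $m-1$ give

$$
\|D(u\circ\Theta)\|_{m-1}\le C_M\|Du\|_{m-1}.
$$

Adding the bound for $\|u\circ\Theta\|_{m-1}$ completes the induction. ∎

## 4. A time-independent estimate

Call a map $Y:\mathbb R^{2N}\to\mathbb R^N$ *admissible* if

$$
Y(x,v)=(1-\lambda)x+\lambda v+R(x,v),\qquad 0\le\lambda\le1,\qquad \|R\|_{k+1}\le\tfrac14 . \tag{6}
$$

The model is rescaled free motion, $(x+tv)/(1+t)$, for which $\lambda=t/(1+t)$ and $R=0$.

Let $\rho_Y$ be the push-forward of $f_0$ by $Y$. It is defined by

$$
\int\psi(y)\,\rho_Y(y)\,dy=\iint\psi(Y(x,v))\,f_0(x,v)\,dx\,dv\qquad\text{for bounded continuous }\psi. \tag{7}
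$$

A priori $\rho_Y$ is a signed measure, of total variation at most $\|f_0\|_{L^1}$. We write

$$
\phi_Y=\Gamma*\rho_Y,\qquad F_Y=\gamma\,(\nabla\phi_Y)\circ Y
$$

for its potential and for the force on the particle labelled $(x,v)$. Let $\varepsilon$ be the quantity in (4). It need not be small in this section.

**Lemma 2.** *(a) There is $C_0=C_0(N,k,\alpha)$ such that, for every admissible $Y$, the measure $\rho_Y$ is a function and*

$$
\|\rho_Y\|_{L^1}+\|\rho_Y\|_k+\|\phi_Y\|_{k+2}+\|F_Y\|_{k+1}\le C_0\,\varepsilon. \tag{8}
$$

*(b) If $Y_n$ and $Y$ are admissible and $Y_n\to Y$ pointwise, then $\rho_{Y_n}\to\rho_Y$ in $C^k_{\rm loc}$, $\phi_{Y_n}\to\phi_Y$ in $C^{k+2}_{\rm loc}$, and $F_{Y_n}\to F_Y$ pointwise.*

*Proof.* (a) Exchanging $x$ and $v$ replaces $\lambda$ by $1-\lambda$ and leaves $\varepsilon$ unchanged. We may therefore assume $\lambda\ge\frac12$.

Fix $x$. The equation $Y(x,v)=y$ reads

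$$
v=\lambda^{-1}\big(y-(1-\lambda)x-R(x,v)\big).
$$

The right side is a $\frac12$-contraction in $v$. So there is a unique solution $v=W_x(y)$, and it is continuous in $(x,y)$.

Since $\|\lambda^{-1}D_vR(x,\cdot)\|_k\le\frac12$, the Neumann series

$$
A_x:=\big(D_vY(x,\cdot)\big)^{-1}=\lambda^{-1}\sum_{j\ge0}\big(-\lambda^{-1}D_vR(x,\cdot)\big)^j
$$

converges by (P), and $\|A_x\|_k\le2(N+1)$. By (P) again, $\|\det A_x\|_k\le C$. Also $\det A_x>0$, because $\lambda I+\theta D_vR$ is invertible for $0\le\theta\le1$.

By the inverse function theorem, $W_x$ is a $C^1$ diffeomorphism with $DW_x=A_x\circ W_x$. Substituting $v=W_x(y)$ in (7) and using Fubini's theorem, we get

$$
\rho_Y=\int\big(f_0(x,\cdot)\,\det A_x\big)\circ W_x\;dx. \tag{9}
$$

By (P) and the second case of Lemma 1, the integrand has $\|\cdot\|_k$ norm at most $C\|f_0(x,\cdot)\|_k$. Integrating in $x$ gives $\|\rho_Y\|_k\le C\varepsilon$. We also have $\|\rho_Y\|_{L^1}\le\|f_0\|_{L^1}\le\varepsilon$.

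Since $N\ge3$, the kernel $\Gamma$ is integrable on the unit ball and bounded outside it. Hence $\phi_Y$ is continuous and

$$
\sup|\phi_Y|\le C\big(\|\rho_Y\|_{L^\infty}+\|\rho_Y\|_{L^1}\big)\le C\varepsilon .
$$

Then (S) gives $\|\phi_Y\|_{k+2}\le C\varepsilon$. Finally $\|DY\|_k\le N+\frac14$, so the first case of Lemma 1 gives

$$
\|F_Y\|_{k+1}\le C\|\nabla\phi_Y\|_{k+1}\le C\varepsilon .
$$

(b) Let $\psi\in C_c^\infty(\mathbb R^N)$. Both $\psi$ and $\Gamma*\psi$ are bounded and continuous, and $\int\psi\,\phi_Y=\int(\Gamma*\psi)\,\rho_Y$. By (7) and dominated convergence, $\rho_{Y_n}\to\rho_Y$ and $\phi_{Y_n}\to\phi_Y$ in distributions. By (8) and (AA), the convergence holds in $C^k_{\rm loc}$ and $C^{k+2}_{\rm loc}$ respectively. In particular $\nabla\phi_{Y_n}\to\nabla\phi_Y$ locally uniformly, so $F_{Y_n}\to F_Y$ pointwise. ∎

## 5. Proof of Theorem B

Take $\varepsilon_*=1/(4C_0)$. Then

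$$
\|F_Y\|_{k+1}\le\tfrac14\qquad\text{for every admissible }Y. \tag{10}
$$

The unknown is the position $X(t)=X(t,x,v)$ of the particle that starts at $(x,v)$. We look for a continuous solution of

$$
X(t)=x+tv+\int_0^t\frac{t-s}{(1+s)^{N-1}}\,F_{Y(s)}\,ds,\qquad Y(t)=\frac{X(t)}{1+t}, \tag{11}
$$

with every $Y(t)$ admissible. Step 3 shows that this is Newton's equation for (1). Since $N\ge3$,

$$
\frac1{1+t}\int_0^t\frac{t-s}{(1+s)^{N-1}}\,ds\le\int_0^\infty\frac{ds}{(1+s)^{N-1}}\le1 . \tag{12}
$$

**Step 1: Euler's scheme stays admissible.** For $n\ge1$, define $X_n$ and $Y_n=X_n/(1+t)$ by (11), with $F_{Y(s)}$ replaced by $F_{Y_n(\lfloor ns\rfloor/n)}$.

The initial map $Y_n(0)=x$ is admissible. Suppose that $Y_n(0),Y_n(1/n),\dots,Y_n(j/n)$ are admissible. Then the formula defines $Y_n(t)$ for $t\le(j+1)/n$, and (10) and (12) give

$$
\Big\|Y_n(t)-\frac{x+tv}{1+t}\Big\|_{k+1}\le\frac14 . \tag{13}
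$$

Thus $Y_n(t)$ is admissible, with $\lambda=t/(1+t)$. By induction on $j$, the scheme is defined and satisfies (13) for all $t\ge0$.

**Step 2: passage to the limit.** We have $X_n(0)=x$. By (10), (12) and (13),

$$
|\partial_tX_n-v|\le\tfrac14,\qquad |D_{x,v}X_n|\le C(1+t).
$$

By the Arzelà–Ascoli theorem, a subsequence of $X_n$ converges locally uniformly on $[0,\infty)\times\mathbb R^{2N}$ to a continuous map $X$. Each $Y(t)=X(t)/(1+t)$ is admissible, by (13) and (AA).

Along this subsequence, $Y_n(\lfloor ns\rfloor/n)\to Y(s)$ pointwise for every $s$. By Lemma 2(b), the corresponding forces converge pointwise to $F_{Y(s)}$. They are bounded by $\frac14$, so dominated convergence gives (11).

**Step 3: the solution of (1).** Set

$$
\rho(t,x)=(1+t)^{-N}\rho_{Y(t)}\Big(\frac x{1+t}\Big),\qquad \phi(t,x)=(1+t)^{2-N}\phi_{Y(t)}\Big(\frac x{1+t}\Big).
$$

Then $\rho(t)$ is the push-forward of $f_0$ by $X(t)$, and $\phi=\Gamma*\rho$ because $\Gamma$ is homogeneous of degree $2-N$. By Lemma 2, the functions $\rho$, $\nabla\phi$ and $\nabla^2\phi$ are bounded and continuous in $(t,x)$.

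Since $\gamma\nabla\phi(s,X(s))=(1+s)^{1-N}F_{Y(s)}$, equation (11) says that

$$
\ddot X=\gamma\nabla\phi(t,X),\qquad X(0)=x,\qquad \dot X(0)=v .
$$

So $Z_t=(X(t),\dot X(t))$ is the flow of the vector field $(v,\gamma\nabla\phi(t,x))$. In the variables $(x,v)$ this field is $C^1$, globally Lipschitz and divergence free. Hence $Z_t$ is a volume-preserving $C^1$ diffeomorphism of $\mathbb R^{2N}$.

Define $f(t)=f_0\circ Z_t^{-1}$. This function is continuous and constant along characteristics. For bounded continuous $\psi$,

$$
\iint\psi(x)f(t,x,v)\,dx\,dv=\iint\psi(X(t))\,f_0\,dx\,dv=\int\psi(x)\,\rho(t,x)\,dx .
$$

Therefore $\int f(t,\cdot,v)\,dv=\rho(t)$ almost everywhere, and $f$ solves (1).

Finally, $\bar\rho(t)=\rho_{Y(t)}$, so (5) follows from (8). ∎

*Remark.* Under (2), the bound $|\dot X-v|\le\frac14$ gives $|f(t,x,v)|\le (5/4)^K\varepsilon_0\,\omega(v)$. So $\int f\,dv$ is continuous and equals $\rho$ at every point.

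## 6. A by-product: the self-similar limit

This section is not needed for Theorems A and B. It recovers the convergence of the density, the potential and the rescaled distribution proved in [HRV, Section 3], and shows that the decay rates are attained.

**Corollary.** *For the solution constructed above, the limit $V_\infty=\lim_{t\to\infty}\dot X(t)$ exists and is admissible. Put $\rho_\infty=\rho_{V_\infty}$, which is given explicitly by (9). As $t\to\infty$,*

$$
\bar\rho(t)\to\rho_\infty\ \text{ in }C^k_{\rm loc},\qquad (1+t)^{N-2}\phi(t,(1+t)\,\cdot)\to\Gamma*\rho_\infty\ \text{ in }C^{k+2}_{\rm loc},
$$

*and $(1+t)^Nf(t,(1+t)y,v)\to\rho_\infty(y)\,\delta(v-y)$ in distributions. If $\iint f_0\ne0$, then*

$$
\liminf_{t\to\infty}\,(1+t)^{N+\ell}\|\nabla^\ell\rho(t)\|_{L^\infty}>0\qquad\text{for }0\le\ell\le k .
$$

*Proof.* By (10), (11) and dominated convergence, both $\dot X(t)$ and $Y(t)$ converge pointwise to

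$$
V_\infty=v+\int_0^\infty(1+s)^{1-N}F_{Y(s)}\,ds .
$$

By (AA), this map is admissible with $\lambda=1$. Lemma 2(b) gives the first two limits. For the third, let $\psi$ be bounded and continuous on $\mathbb R^{2N}$. Then

$$
\iint\psi\Big(\frac x{1+t},v\Big)f(t,x,v)\,dx\,dv=\iint\psi\big(Y(t),\dot X(t)\big)f_0\,dx\,dv\ \longrightarrow\ \int\psi(y,y)\,\rho_\infty(y)\,dy .
$$

The lower limit in the last assertion is at least $\|\nabla^\ell\rho_\infty\|_{L^\infty}$. If $\int\rho_\infty=\iint f_0\neq0$, then $\rho_\infty$ is a nonzero integrable function. It is therefore not a polynomial, and $\nabla^\ell\rho_\infty\not\equiv0$. ∎

## References

[B] L. Bigorgne, *Homeomorphic modified wave operators for the Vlasov–Poisson system*, arXiv:2606.06488.

[BD] C. Bardos and P. Degond, *Global existence for the Vlasov–Poisson equation in 3 space variables with small initial data*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985), 101–118.

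[BEH] A. Baradat, L. Ertzbischoff and D. Han-Kwan, *Multiphasic formulation of Vlasov equations and applications*, arXiv:2609.12659.

[BV] L. Bigorgne and R. Velozo Ruiz, *Late-time asymptotics of small data solutions for the Vlasov–Poisson system*, arXiv:2404.05812.

[D] X. Duan, *Sharp decay estimates for the Vlasov–Poisson and Vlasov–Yukawa systems with small data*, arXiv:1904.06176.

[FOPW] P. Flynn, Z. Ouyang, B. Pausader and K. Widmayer, *Scattering map for the Vlasov–Poisson system*, arXiv:2101.01390.

[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HP] Y. Hong and S. Pankavich, *Modified scattering for the Vlasov–Riesz system with long-range interactions*, arXiv:2604.04256.

[HRV] H. J. Hwang, A. D. Rendall and J. J. L. Velázquez, *Optimal gradient estimates and asymptotic behaviour for the Vlasov–Poisson system with small initial data*, Arch. Ration. Mech. Anal. 200 (2011), 313–360; arXiv:math/0606389. Numbering refers to the arXiv version.

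[IPWW] A. D. Ionescu, B. Pausader, X. Wang and K. Widmayer, *On the asymptotic behavior of solutions to the Vlasov–Poisson system*, arXiv:2005.03617.

[MB] A. J. Majda and A. L. Bertozzi, *Vorticity and Incompressible Flow*, Cambridge University Press, 2002.

[Ng] Q.-H. Nguyen, *Local well-posedness for Vlasov–Poisson with $L^{d+}$ initial density and fractional velocity regularity*, arXiv:2607.24400.

[S] J. Smulevici, *Small data solutions of the Vlasov–Poisson system and the vector field method*, Ann. PDE 2 (2016); arXiv:1504.02195.

[W] X. Wang, *Decay estimates for the 3D relativistic and non-relativistic Vlasov–Poisson systems*, Kinet. Relat. Models 16 (2023).
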